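\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Definition*}{Definition}
\newtheorem*{Question*}{Question}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pb}{\bar{\varphi}}
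\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{On the Arithmeticity of Monodromy Groups of Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subvariety $X$ of a Drinfeld modular variety of rank $r$ has an analytic monodromy group, which is a discrete subgroup of $\SL_r$. Breuer and Pink proved that its adelic closure is open when the generic Drinfeld module on $X$ has no extra endomorphisms, and they asked whether the group itself is arithmetic.

We prove that it is when $\dim X>\sqrt r-1$, and for every such $X$ in ranks three and five. In any rank and dimension, it suffices that $X$ degenerates somewhere to a Drinfeld module of rank $r-1$, or to one without extra endomorphisms. The question remains open for subvarieties of small dimension all of whose degenerations have many endomorphisms.

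The main step is the computation, up to commensurability, of the analytic monodromy at an arbitrary cusp. It rests on a theorem of Manin--Mumford type for the compact dual of a period lattice.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The complex picture}
A family of smooth projective complex varieties determines a group of integral matrices, its \emph{monodromy group}. Hodge theory says much about the Zariski closure of this group. Griffiths and Schmid \cite{GS} asked the finer question of whether the group is \emph{arithmetic}, that is, of finite index in the integral points of its closure. The answer is negative in general, by examples of Deligne--Mostow \cite{DM}, Nori \cite{Nori} and Brav--Thomas \cite{BT}.

Positive answers usually come from unipotent elements. In higher rank, a Zariski dense subgroup with enough of them has finite index \cite{Tits,Ven,Rag}; see \cite{SV} for an application to hypergeometric groups. These elements are hard to find, because a puncture of a complex curve contributes only a cyclic group.

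\subsection{The Drinfeld picture}

\subsubsection*{The setting}
Let $K$ be a global function field of characteristic $p$, let $\infty$ be a place of $K$, and let $A\subset K$ be the ring of functions regular away from $\infty$. Let $C$ be the completion of an algebraic closure of $K_\infty$. All Drinfeld $A$-modules in this text have the inclusion $A\subset C$ as characteristic morphism.

Let $M$ be a connected component of the fine moduli space over $C$ of Drinfeld modules of rank $r$ with a full level $\fn$ structure. By \cite{Dri}, $M^{\rm an}=\Gamma\backslash\Omega$. Here $L$ is a projective $A$-module of rank $r$, the group $\Gamma\subset\SL(L)$ is the principal congruence subgroup of level $\fn$, and $\Omega$ is the space of $K_\infty$-linear injections $L\otimes_AK_\infty\to C$ up to scaling. We put $V=L\otimes_AK$.

Let $X\subset M$ be a smooth irreducible locally closed subvariety of dimension $d\geq1$, and let $\varphi$ be the Drinfeld module over $X$. Choose a connected component $\Xi$ of the preimage of $X^{\rm an}$ in $\Omega$. The \emph{analytic monodromy group} of $X$ is the stabilizer $\Delta$ of $\Xi$ in $\Gamma$. It is well defined up to conjugation, and its index in $\Gamma$ is the number of components of the preimage.

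We call $X$ \emph{Hodge generic} if the geometric generic fibre of $\varphi$ has endomorphism ring $A$. In that case, Breuer and Pink \cite[Thm.~1.1]{BP} proved that the closure of $\Delta$ in the finite adelic points of $\SL(V)$ is open. In particular, $\Delta$ is Zariski dense in $\SL(V)$. They asked the following.

\begin{Question*}[{\cite[Question 1.2]{BP}}]
If $X$ is Hodge generic, is $\Delta$ arithmetic? Equivalently, has $\Delta$ finite index in $\Gamma$?
\end{Question*}

For $r=2$ the subvariety $X$ is open in $M$ and the answer is immediate. We assume $r\geq3$ from now on. We know of no earlier result on the question in these ranks.

\subsubsection*{Arithmeticity}
Our main result is the following.

\begin{MainTheorem}\label{A}
Let $X$ be Hodge generic. If $(d+1)^2>r$, or if $r=5$, then $\Delta$ has finite index in $\Gamma$.
\end{MainTheorem}

This answers the question completely in ranks three and five. It also covers all $X$ of dimension at least two in ranks up to eight. We deduce it from a criterion that involves a single degeneration of the family.

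\begin{Definition*}
A \emph{cusp} of $X$ is a point $c$ of a smooth curve $S$, with a morphism $S\setminus\{c\}\to X$ along which $\varphi$ has stable bad reduction at $c$. This means that, up to isomorphism, the coefficients of $\varphi$ are regular at $c$ and their values define a Drinfeld module $\pb$ of rank $j$, with $0<j<r$. We set
\[
m=r-j,\qquad \cE=\End(\pb),\qquad k=\operatorname{rank}_A\cE .
\]
\end{Definition*}

\begin{MainTheorem}\label{B}
Let $X$ be Hodge generic. If $X$ has a cusp with $j\geq k\cdot\min(k,m)$, then $\Delta$ has finite index in $\Gamma$. This applies in particular if $\End(\pb)=A$, or if $\pb$ has rank $1$ or $r-1$.
\end{MainTheorem}

In both theorems $\Delta$ is a congruence subgroup, by \cite{BMS}. It is thus determined by its adelic closure, which can be read from the torsion points of $\varphi$.

\begin{Remark*}
We do not answer the question in full. Any counterexample must satisfy $(d+1)^2\leq r$ and $r\neq5$, and must have $j<k\cdot\min(k,m)$ at every cusp. The first case left open is that of a curve in rank four whose reductions at the cusps all have rank two and complex multiplication.
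\end{Remark*}

\subsubsection*{Monodromy at a cusp}
The local result behind these theorems holds at every cusp of every $X$. Let $\Lambda$ be the period lattice of $\pb$. After a finite base change, the monodromy around the cusp is a subgroup $U$ of $\Lambda^m$, which embeds in $\Delta$ as a group of unipotent matrices (Definition~\ref{def:U} and Lemma~\ref{lem:UinDelta}).

\begin{MainTheorem}[Theorem \ref{thm:local}]\label{C}
There is an $\cE$-submodule $\cR\subset\cE^m$ with $\cR\cap A^m=0$ such that $U$ is commensurable with
\[
\cR^\perp=\Big\{(\omega_i)\in\Lambda^m\ \Big|\ \sum_i c_i\omega_i=0\text{ for all }(c_i)\in\cR\Big\}.
\]
In particular, $U$ has finite index in $\Lambda^m$ if $k=1$ or $m=1$.
\end{MainTheorem}

The closest earlier results are those of Mornev \cite{Mor} and Mornev--Pink \cite{MP}. They describe the image of inertia on Tate modules over a local field with finite residue field. Like them, we work with Tate uniformization and Artin--Schreier classes. However, Tate modules only see the adelic closure of $U$. This is not enough here: $\Lambda^m$ is an $\bF_p$-vector space of infinite dimension, and it has adelically dense subgroups of infinite index.

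We must therefore control all characters of $\Lambda$, and not only those of finite conductor. Poonen \cite{Poo} showed that $\Hom(\Lambda,\bF_p)$ embeds in $C$ as a compact subgroup $J$. The characters of finite conductor give the torsion points of the adjoint of $\pb$. Our key step, Theorem~\ref{thm:MM}, says that a system of additive equations has infinitely many solutions in $J^m$ only if endomorphisms account for it. It may be compared with Scanlon's Manin--Mumford theorem \cite{Sca}, which concerns torsion points. The proof uses the open image theorem at $\infty$ of Zywina \cite{Zyw}.

\subsection{Plan of the paper}
Section~\ref{sec:dual} recalls the group $J$ and proves Theorem~\ref{thm:MM}. Section~\ref{sec:cusp} shows that Tate uniformization converges on a disc around a cusp, and then proves Theorem~\ref{C}. Section~\ref{sec:arith} contains the group theory and the proofs of Theorems~\ref{A} and~\ref{B}.

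\section{The compact dual of a period lattice}\label{sec:dual}
Throughout the paper, $\tau$ is the $p$-power Frobenius and $t\in A$ is a fixed non-constant element. The twisted Laurent polynomial ring $R=C[\tau,\tau^{-1}]$ acts on $C$, and each of its non-zero elements has finite kernel. The \emph{adjoint}
\[
\Big(\sum x_l\tau^l\Big)^*=\sum\tau^{-l}x_l
\]
is an anti-automorphism of $R$.

In this section, $\psi$ is a Drinfeld module over $C$ with exponential $e$ and period lattice $\Lambda$. We identify $\End(\psi)$ with $\cE=\{c\in C\mid c\Lambda\subset\Lambda\}$, so that $\psi_c(e(z))=e(cz)$.

\subsection{Characters and Artin--Schreier equations}
Write $\wp(y)=y-y^p$. The polynomials $xw^{p^l}$ and $x^{1/p^l}w$ differ by $\wp$ of an additive polynomial. So for $P\in C[\tau]$ and $u\in C$ there is $g\in C[\tau]$ with
\begin{equation}\label{eq:adjoint}
uP(w)=P^*(u)\,w+\wp(g(w)).
\end{equation}
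Let $\Lambda^\vee$ be the profinite group $\Hom(\Lambda,\bF_p)$. The next lemma is a form of Poonen's duality \cite{Poo}. We give a proof because we shall use its formulas in families.

\begin{Lemma}\label{lem:dual}
For $\chi\in\Lambda^\vee$ there is a unique pair formed by $u_\chi\in C$ and an additive entire function $h_\chi$ such that
\[
h_\chi|_\Lambda=\chi,\qquad \wp(h_\chi(z))=u_\chi e(z).
\]
The map $\chi\mapsto u_\chi$ is additive, injective and continuous. For $c\in\cE$ we have $u_{\chi\circ c}=\psi_c^*(u_\chi)$.
\end{Lemma}

\begin{proof}
Let $h$ be additive and entire, with $h|_\Lambda=0$ and $\wp(h)=ue$. If $u\neq0$, then $h(z)\in\bF_p$ only for $z\in\Lambda$, so $h$ omits the value $1$. If $u=0$, then $h$ takes its values in $\bF_p$. A non-constant entire function is surjective, so $h=0$ and $u=0$. This gives uniqueness.

For $\chi\neq0$, choose $\omega\in\Lambda$ of least absolute value with $\chi(\omega)=1$. Put
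\begin{equation}\label{eq:explicit}
e_\chi(z)=z\prod_{0\neq\lambda\in\ker\chi}\Big(1-\frac z\lambda\Big),\qquad u_\chi=\frac1{e_\chi(\omega)},\qquad h_\chi=u_\chi e_\chi .
\end{equation}
The functions $\wp(h_\chi)$ and $u_\chi e$ have the same simple zeros and the same derivative, so they are equal. This proves existence and injectivity, and additivity follows from uniqueness.

For $\lambda\in\ker\chi$ we have $|\omega-\lambda|\geq|\omega|$, hence $|\omega-\lambda|\geq|\lambda|$. Therefore
\begin{equation}\label{eq:small}
|u_\chi|\leq|\omega|^{-1},
\end{equation}
which gives continuity. Finally, take $g$ as in \eqref{eq:adjoint} for $P=\psi_c$ and $u=u_\chi$. Then $\psi_c^*(u_\chi)$ and $h_\chi(cz)-g(e(z))$ form the pair attached to $\chi\circ c$.
\end{proof}

We set $J=\{u_\chi\mid\chi\in\Lambda^\vee\}$. It is an infinite compact subgroup of $C$, stable under all $\psi_c^*$.

\subsection{Additive equations in the compact dual}

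\begin{Theorem}\label{thm:MM}
Let $P$ be a matrix over $R$ with columns $P_1,\dots,P_m$. Suppose that $\sum_iP_i(u_i)=0$ for infinitely many $(u_i)\in J^m$. Then $\sum_iP_i\psi_{c_i}^*=0$ for some non-zero $(c_i)\in\cE^m$.
\end{Theorem}

The idea is to choose a coordinate near $0$ in which $\psi_t^*$ becomes a power of $\tau$. Rescaling small solutions then produces a formal solution with coefficients in $\Fb$. Galois conjugation turns this formal solution into an endomorphism.

Multiplying on the left by a power of $\tau$, we may assume that $P$ has entries in $C[\tau]$. Let $F\subset C$ be a finitely generated field over which $\psi$ and $P$ are defined. Put $B=\psi_t^*$, and let $n$ be the degree of $\psi_t$ in $\tau$. We need two lemmas.

\begin{Lemma}\label{lem:xi}
There is a series $\xi=\sum_{l\geq0}\xi_l\tau^l$ over $F^{\rm sep}$, with $\xi_0\neq0$, such that:
\begin{enumerate}[label=$(\roman*)$]
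\item $B\xi=\xi\tau^{-n}$, and $|\xi_l|^{1/p^l}$ is bounded;
\item for every large integer $\mu$ there is $g\in\Gal(F^{\rm sep}/F\Fb)$ with $g(\xi)=(1+B^{-\mu})\xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\tau^nB=\sum\beta_i\tau^i\in F[\tau]$, so that $\beta_0\neq0$. The equation $B\xi=\xi\tau^{-n}$ reads
\[
\xi_l^{p^n}=\beta_0\xi_l+\sum_{i\geq1}\beta_i\xi_{l-i}^{p^i}.
\]
These equations can be solved successively in $F^{\rm sep}$ with $\xi_0\neq0$. By induction $|\xi_l|\leq b^{p^l}$, where $b=\max_i(1,|\beta_i|)$. This proves $(i)$.

For $(ii)$ we use the representation $\rho_\infty$ of J.-K.~Yu \cite{Yu}, as constructed in \cite[\S1.2]{Zyw}. There is a series $u\in\bar F\ls{\tau^{-1}}^\times$ such that $u^{-1}\psi(A)u$ has coefficients in $\Fb$. The map $\rho_\infty$ goes from the Weil group of $F$ to the centralizer of $\psi(A)$. The element $\rho_\infty(g)$ has valuation zero exactly when $g$ fixes $\Fb$, and then $\rho_\infty(g)=g(u)u^{-1}$. By \cite[Thm.~1.2]{Zyw}, the image of $\rho_\infty$ contains an open subgroup of the multiplicative group of the centralizer of $\End(\psi)$. So for large $\mu$ there is $g$ fixing $F\Fb$ with
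\[
g(u)=(1+\psi_t^{-\mu})^{-1}u.
\]

Now $u_1=(\xi^*)^{-1}$ satisfies $\psi_tu_1=u_1\tau^n$. Hence $x=u^{-1}u_1$ satisfies $(u^{-1}\psi_tu)x=x\tau^n$. Comparing coefficients shows, one at a time, that those of $x$ are algebraic over $\Fb$. So $g(x)=x$ and $g(u_1)=(1+\psi_t^{-\mu})^{-1}u_1$. Taking inverses and adjoints gives $(ii)$.
\end{proof}

\begin{Lemma}\label{lem:eta}
Under the hypothesis of Theorem~\ref{thm:MM}, there is a non-zero column $\eta\in\Fb\ls\tau^m$ with $P\xi\eta=0$.
\end{Lemma}

\begin{proof}
Fix $\varepsilon<1$ so small that $\xi$ converges on the disc $|x|\leq\varepsilon$ and maps it homeomorphically onto a disc around $0$. We let $\xi$ and $B$ act coordinatewise on $C^m$, which carries the maximum norm.

The solutions in $J^m$ form an infinite compact group, so some sequence of non-zero solutions $u^{(\nu)}$ tends to $0$. Write
\[
u^{(\nu)}=\xi\big(\tau^{N}y^{(\nu)}\big),\qquad \varepsilon^{p^n}<|y^{(\nu)}|\leq\varepsilon,
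\]
where $N=N_\nu$ is a multiple of $n$ that tends to infinity. Then $\xi(y^{(\nu)})=B^{N/n}(u^{(\nu)})$ lies in the compact set $J^m$. Passing to a subsequence, we may assume that $y^{(\nu)}$ converges to some $y\neq0$, and that $\tau^{-N}$ converges to some $\sigma$ in $\Gal(\Fb/\bF_p)$.

Let $E=(\sum_lc_{il}\tau^l)_i$ be a row of $P\xi$. There is $b\geq1$ with $|c_{il}|\leq b^{p^l}$. Taking $p^N$-th roots in the equation satisfied by $u^{(\nu)}$ gives
\begin{equation}\label{eq:root}
\sum_{i,l}c_{il}^{1/p^N}\big(y_i^{(\nu)}\big)^{p^l}=0.
\end{equation}
We claim that for every $\Fb$-linear form $f:C\to\Fb$,
\begin{equation}\label{eq:claim}
\sum_{i,l}\sigma(f(c_{il}))\,y_i^{p^l}=0.
\end{equation}

Suppose that this sum has absolute value $\delta>0$. Choose $l_0$ with $\varepsilon^{p^{l_0}/2}<\delta/2$. For large $\nu$ we have $b^{1/p^N}\leq\varepsilon^{-1/2}$. The terms with $l\geq l_0$, in both \eqref{eq:root} and \eqref{eq:claim}, then have absolute value less than $\delta/2$.

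Let $(b_\alpha)$ be an $\Fb$-basis of the span of the $c_{il}$ with $l<l_0$. Write $c_{il}=\sum_\alpha c_{il\alpha}b_\alpha$ and put
\[
Y_\alpha=\sum_{i}\sum_{l<l_0}\sigma(c_{il\alpha})\,y_i^{p^l}.
\]
Define $Y_\alpha^{(\nu)}$ in the same way from $y^{(\nu)}$. The part $l<l_0$ of \eqref{eq:claim} is $\sum_\alpha\sigma(f(b_\alpha))Y_\alpha$. So if $Y$ is one of the $Y_\alpha$ of largest absolute value, then $|Y|\geq\delta$. On the other hand, \eqref{eq:root} gives for large $\nu$
\begin{equation}\label{eq:upper}
\Big|\sum_\alpha b_\alpha^{1/p^N}Y_\alpha^{(\nu)}\Big|<\delta/2 .
\end{equation}
The residue field of $C$ is $\Fb$. So there are $\gamma_\alpha\in\Fb$, not all zero, and $\theta<1$ such that $|Y_\alpha^{(\nu)}-\gamma_\alpha Y|\leq\theta|Y|$ for large $\nu$. For large $\nu$ we also have
\[
\sum_\alpha b_\alpha^{1/p^N}\gamma_\alpha=\Big(\sum_\alpha b_\alpha\,\sigma^{-1}(\gamma_\alpha)\Big)^{1/p^N}.
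\]
The sum in parentheses is non-zero and independent of $\nu$, so the absolute value of this expression tends to $1$. The same holds for each $|b_\alpha|^{1/p^N}$. Hence the left side of \eqref{eq:upper} tends to $|Y|\geq\delta$. This contradiction proves \eqref{eq:claim}.

The skew field $\Fb\ls\tau$ acts on the open unit disc of $C$. Since $y\neq0$, the rows in $\Fb\ls\tau^m$ that annihilate $y$ form a proper left subspace. They therefore all annihilate some non-zero column $\eta'\in\Fb\ls\tau^m$. Let $f$ and $\sigma$ act on series through their coefficients, and put $\eta=\sigma^{-1}(\eta')$. By \eqref{eq:claim}, $f(E\eta)=f(E)\eta=0$ for all $f$ and all rows $E$. Hence $P\xi\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MM}]
The automorphisms of Lemma~\ref{lem:xi}$(ii)$ fix $P$ and $\eta$. Applying them to $P\xi\eta=0$ gives $PB^{-\mu}\xi\eta=0$ for all $\mu\geq\mu_0$, say.

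Let $\cK\subset C\ls\tau$ be the skew field of fractions of $R$. Consider the rows $Q\in\cK^m$ with $QB^{-\mu}\xi\eta=0$ for all $\mu\geq\mu_0$. They form a proper left subspace, which contains the rows of $P$. It is stable under right multiplication by $B^{-1}$, hence by $B$ since its dimension is finite. Enlarge it to a maximal proper $B$-stable left subspace $W$.

Each coordinate line of $\cK^m$ is $B$-stable, so one of them maps isomorphically onto $\cK^m/W$. The quotient map is therefore of the form $Q\mapsto\sum_iQ_id_i$, where the $d_i\in\cK$ commute with $B$ and are not all zero. Thus $\sum_iP_id_i=0$.

Let $x$ be one of the non-zero $d_i^*$. It commutes with $\psi_t$. The left ideal $I=\{Q\in R\mid Qx\in R\}$ is non-zero, so it is generated by a separable additive polynomial $Q_0$. Since $I\psi_t\subset I$, the finite group $\ker Q_0$ is stable under $\psi_t$. It is therefore killed by $\psi_a$ for some non-zero $a\in\bF_p[t]$, and then $\psi_ax\in R$.

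Let $c\tau^l$ be the lowest term of $\psi_ax$. Commutation with $\psi_t$ gives $t^{p^l}=t$, so $l=0$. The additive series $(\psi_ax)(e(z))$ and $e(cz)$ have the same linear term, and both satisfy $H(tz)=\psi_t(H(z))$. So they are equal, which shows that $c\in\cE$ and $\psi_ax=\psi_c$.

We may take the same $a$ for all $i$. Then $d_i\psi_a^*=\psi_{c_i}^*$ with $c_i\in\cE$ not all zero, and $\sum_iP_i\psi_{c_i}^*=0$.
\end{proof}

\section{Monodromy at a cusp}\label{sec:cusp}
We fix a cusp of $X$, with invariants $\pb$, $j$, $m$, $\cE$ as in the introduction. Let $\Lambda$ be the period lattice of $\pb$. Let $s$ be a local parameter, $D$ a small closed disc around $s=0$, and $D^*=D\setminus\{0\}$. Thus $\varphi$ has coefficients in $\cO(D)$ and has rank $r$ over $D^*$. The usual recursion for the coefficients of the exponential \cite[\S4.6]{Goss}, read with supremum norms, shows that $e_\varphi(s,z)$ is analytic on $D\times\bA^1$.

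\subsection{Convergence of the Tate uniformization}
Drinfeld \cite[\S7]{Dri} uniformizes $\varphi$ over $C\ls s$. We need a version that converges on $D$.

\begin{Proposition}\label{prop:tate}
After shrinking $D$ and making a finite base change, the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item Each $\omega\in\Lambda$ is the value at $0$ of a unique $\omega(s)\in\cO(D)$ with $e_\varphi(s,\omega(s))=0$. This extension is $A$-linear, and $|\omega(s)|=|\omega|$ on $D$. The lattices $\Lambda(s)$ define a Drinfeld module $\psi$ of rank $j$ over $\cO(D)$, with fibre $\pb$ at $0$.
\item We have $e_\varphi=E\circ e_\psi$, where $E(s,w)$ is analytic on $D\times\bA^1$ and additive in $w$.
\item There are $\lambda_1,\dots,\lambda_m\in\cO(D^*)$, meromorphic at $0$, with $E(s,\lambda_i)=0$. For every non-zero $(a_i)\in A^m$, the function $\sum\psi_{a_i}(\lambda_i)$ has a pole at $0$ and no zero on $D^*$.
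\end{enumerate}
\end{Proposition}

\begin{proof}
$(i)$ Since $\partial_ze_\varphi=1$, each $\omega$ extends to a unique germ of solution. Uniqueness gives $A$-linearity, so all these germs converge on one disc. The $K_\infty$-linear map $\omega\mapsto\omega(s)-\omega$ on $\Lambda\otimes K_\infty\subset C$ has operator norm less than $1$ for small $s$. Then $|\omega(s)|=|\omega|$, and $e_\psi(s,z)=z\prod(1-z/\omega(s))$ converges on $D\times\bA^1$.

$(ii)$ The formal series $E=e_\varphi\circ e_\psi^{-1}$ has coefficients in $\cO(D)$. It is entire for each $s$, because $e_\varphi(s,\cdot)$ vanishes on $\Lambda(s)$. The function $e_\psi(s,\cdot)$ maps each disc around $0$ onto a disc whose radius does not depend on $s$. So $E$ is bounded on discs uniformly in $s$, and Cauchy's estimates show that it is analytic.

$(iii)$ We first prove that $E$ is also entire for the $s$-adic valuation. Write $E=\sum_\nu s^\nu G_\nu(w)$, with $G_\nu$ entire and $G_0=w$. Let $N<N'$ be the degrees of $\psi_t$ and $\varphi_t$ as polynomials in $w$. Define $\alpha\in(0,1)$ by $N=N'^{\,1-\alpha}$. We claim that $G_\nu$ is a polynomial of degree at most $N'\nu^\alpha$ for $\nu\geq1$.

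Compare the coefficients of $s^\nu$ in $E\circ\psi_t=\varphi_t\circ E$. The difference $G_\nu\circ\pb_t-tG_\nu$ is a linear combination of two kinds of terms:
\begin{itemize}
\item coefficients of powers of $s$ in $G_{\nu'}\circ\psi_t$, with $\nu'<\nu$;
\item powers $G_{\nu'}^{p^l}$, with $p\leq p^l\leq N'$ and $\nu'\leq\nu/p^l$.
\end{itemize}
By induction, all of these are polynomials of degree at most $NN'\nu^\alpha$. For the second kind we use $p^{l(1-\alpha)}\leq N$. Now $\pb_t$ maps a disc of large radius $x$ onto a disc whose radius is a constant times $x^N$. Iterating this shows that $G_\nu$ has polynomial growth. So $G_\nu$ is a polynomial, and comparing degrees proves the claim.

For $l\geq1$, the coefficient of $w^{p^l}$ in $E$ therefore vanishes at $s=0$ to order at least $(p^l/N')^{1/\alpha}$. As $\alpha<1$, the series $E$ is $s$-adically entire.

Hence $E$ is surjective on an algebraic closure of $C\ls s$. Its kernel $T$ is an $A$-module through $\psi$, and consists of separable elements. Since $E\equiv w \pmod s$, the non-zero elements of $T$ have negative valuation. The torsion points of $\psi$ are integral, so $T$ is torsion-free. The snake lemma gives $T/tT\cong\varphi[t]/\psi[t]$, a group of order $\#(A/tA)^m$. Thus $T$ contains $m$ independent elements $\lambda_1,\dots,\lambda_m$.

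They lie in a finite separable extension $C\ls{s'}$. By Krasner's lemma we can choose $s'$ so that $s$ is an algebraic, hence convergent, series in $s'$. After this base change, $\lambda_i\in C\ls s$.

We next check that $\lambda_i$ converges. Split it as $\lambda^-+\lambda^+$, where $\lambda^-$ is its polar part. The series $E(s,\lambda^-)$ converges both $s$-adically and uniformly on closed annuli in $D^*$. So $E(s,\lambda^+)=-E(s,\lambda^-)$ is a convergent power series. Since $E\equiv w\pmod s$, this equation determines $\lambda^+$ in $C[\![s]\!]$, and the implicit function theorem shows that $\lambda^+$ converges.

Finally, a non-trivial combination $\lambda$ of the $\lambda_i$ is a non-zero element of $T$, so it has a pole. Both $\lambda$ and $0$ solve the \'etale equation $E(s,w)=0$ over the connected space $D^*$, so they agree nowhere.
\end{proof}

\subsection{The local monodromy group}
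Consider the analytic curve
\[
Y=\{(s,z_1,\dots,z_m)\in D^*\times\bA^m\mid e_\psi(s,z_i)=\lambda_i(s)\text{ for all }i\},
\]
on which $\Lambda^m$ acts by translations. Over a closed annulus, and for large $x$, the locus $\max|z_i|\leq x$ is a finite \'etale torsor under a finite subgroup of $\Lambda^m$. The preimage of the annulus is a disjoint union of translates of this locus. It follows that $\Lambda^m$ permutes the connected components of $Y$ transitively, and that invariant functions descend to $D^*$.

\begin{Definition}\label{def:U}
The \emph{local monodromy group} $U\subset\Lambda^m$ is the stabilizer of a connected component $Y^0$ of $Y$.
\end{Definition}

Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $A^m$. For $\omega=(\omega_i)\in\Lambda^m$, let $\gamma_\omega$ be the automorphism of $(\Lambda\oplus A^m)\otimes K$ that fixes $\Lambda$ pointwise and sends $\epsilon_i$ to $\epsilon_i+\omega_i$.

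\begin{Lemma}\label{lem:UinDelta}
There is an isomorphism $(\Lambda\oplus A^m)\otimes K\cong V$ under which $\gamma_\omega\in\Delta$ for all $\omega\in U$.
\end{Lemma}

\begin{proof}
A point $y=(s,z)$ of $Y^0$ defines a $K$-linear map $\iota_y:(\Lambda\oplus A^m)\otimes K\to C$, by $\omega\mapsto\omega(s)$ and $\epsilon_i\mapsto z_i$. By Proposition~\ref{prop:tate} it is injective and sends $\Lambda\oplus A^m$ into the period lattice of $\varphi_s$. Its image is therefore the $K$-span of this lattice.

For each vector $v$, the function $y\mapsto e_\varphi(s,\iota_y(v))$ is a torsion section of $\varphi$ over $Y^0$. The torsion of $\varphi$ is \'etale and $Y^0$ is connected. So the preimage of the period lattice under $\iota_y$, with its level structure, does not depend on $y$. We identify it with $L$ and its level structure.

Then $y\mapsto\iota_y$ is an analytic map $Y^0\to\Omega$ that lifts $Y^0\to X^{\rm an}$. Changing the identification by an element of $\Gamma$, we may assume that its image lies in $\Xi$. For $\omega\in U$ we have $\iota_{y+\omega}=\iota_y\circ\gamma_\omega$. So $\gamma_\omega$ preserves $L$ and its level structure, and it sends a point of $\Xi$ into $\Xi$. Hence $\gamma_\omega\in\Delta$.
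\end{proof}

\subsection{Artin--Schreier classes}
We apply Lemma~\ref{lem:dual} to each fibre of $\psi$. By \eqref{eq:explicit}, the resulting functions $u_\chi(s)$ and $h_\chi(s,z)$ are analytic on $D$ and $D\times\bA^1$. By \eqref{eq:small}, $u_\chi$ tends to $0$ uniformly on $D$ as $\chi\to0$. The values $u_\chi(0)$ form the group $J$ attached to $\pb$.

Every class in $C\ls s/\wp(C\ls s)$ has a unique representative $\sum x_\nu s^{-\nu}$, where $\nu$ runs over positive integers prime to $p$. We identify the class with the column $(x_\nu)$. The next lemma plays the role of the comparison between $\psi$ and $\pb$ in \cite{MP}.

\begin{Lemma}\label{lem:kappa}
For $\lambda\in C\ls s$ there is a unique column $\kappa(\lambda)$ over $R$, with finitely many non-zero entries, such that $u_\chi\lambda$ has class $\kappa(\lambda)(u_\chi(0))$ for all $\chi\in\Lambda^\vee$. The map $\kappa$ is additive, and:
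\begin{enumerate}[label=$(\roman*)$]
\item $\kappa(\lambda)\neq0$ if $\lambda$ has a pole;
\item $\kappa(\psi_a(\lambda))=\kappa(\lambda)\pb_a^*$ for $a\in A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Uniqueness holds because $J$ is infinite, and additivity follows. Write $\psi_t=\sum_{l\leq n}b_l\tau^l$, with $b_n\in\cO(D)^\times$. Raising the identity $u_{\chi\circ t}=\psi_t^*(u_\chi)$ to the power $p^n$ gives
\[
b_nu_\chi=u_{\chi\circ t}^{p^n}-\sum_{l<n}(b_lu_\chi)^{p^{n-l}}.
\]
We claim that the coefficient of $s^\nu$ in $u_\chi$ is $Q_\nu(u_\chi(0))$, for some $Q_\nu\in C[\tau]$ independent of $\chi$. We have $Q_0=1$. For $\nu\geq1$, the coefficient of $s^\nu$ on the right involves only coefficients of $u_\chi$ and $u_{\chi\circ t}$ of index $\nu'\leq\nu/p$. Those of $u_{\chi\circ t}$ enter through the operators $\tau^nQ_{\nu'}\pb_t^*$, which lie in $C[\tau]$. The claim follows by induction.

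If $\lambda=\sum x_is^i$, the entry of $\kappa(\lambda)$ of index $\nu$ is thus
\[
\sum_{l\geq0}\tau^{-l}\sum_{i\geq0}x_{-\nu p^l-i}\,Q_i .
\]
This proves existence. If $\lambda$ has a pole of order $\nu p^l$, with $p\nmid\nu$, the lowest term of this entry is $\tau^{-l}x_{-\nu p^l}\neq0$. This proves $(i)$.

By \eqref{eq:adjoint} we have $u_\chi\psi_a(w)=u_{\chi\circ a}w+\wp(g(w))$ on each fibre. Solving for the coefficients of $g$, starting from the lowest, shows that they lie in $\cO(D)$. So $u_\chi\psi_a(\lambda)$ and $u_{\chi\circ a}\lambda$ have the same class, which gives $(ii)$.
\end{proof}

We can now define the module of Theorem~\ref{C}:
\[
\cR=\Big\{(c_i)\in\cE^m\ \Big|\ \sum_i\kappa(\lambda_i)\pb_{c_i}^*=0\Big\}.
\]

\begin{Theorem}\label{thm:local}
We have $\cR\cap A^m=0$, and $U$ is commensurable with $\cR^\perp$.
\end{Theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:kappa} and Proposition~\ref{prop:tate}$(iii)$.

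For a character $\chi=(\chi_i)$ of $\Lambda^m$, put
\[
f_\chi=\sum_iu_{\chi_i}\lambda_i\in\cO(D^*),\qquad H_\chi=\sum_ih_{\chi_i}(s,z_i)\in\cO(Y^0).
\]
Then $\wp(H_\chi)=f_\chi$, and translation by $\omega\in U$ adds $\chi(\omega)$ to $H_\chi$. It follows that
\begin{equation}\label{eq:split}
\chi(U)=0\quad\Longleftrightarrow\quad f_\chi\in\wp(\cO(D^*)).
\end{equation}
Indeed, if $\chi(U)=0$ then $H_\chi$ descends to $D^*$. Conversely, if $f_\chi=\wp(g)$ then $H_\chi-g$ takes values in $\bF_p$, so it is constant on $Y^0$.

Let $(c_i)\in\cR$ and $\chi_0\in\Lambda^\vee$, and take $\chi_i=\chi_0\circ c_i$. The class of $f_\chi$ is zero, so its polar part lies in $\wp(C[s^{-1}])$. If $\chi_0$ lies in a small enough open subgroup, then $|f_\chi|<1$ on the boundary circle of $D$. The regular part $f^+$ of $f_\chi$ then has norm less than $1$ on $D$, and equals $\wp\big(\sum_l(f^+)^{p^l}\big)$. By \eqref{eq:split}, this open subgroup annihilates $\{\sum c_i\omega_i\mid\omega\in U\}$, which is therefore finite. Since $\cR$ is finitely generated, $U\cap\cR^\perp$ has finite index in $U$.

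Now choose $I\subset\{1,\dots,m\}$ maximal with $\cR\cap\cE^I=0$. By maximality, the projection $\cR^\perp\to\Lambda^I$ is injective. It remains to prove that the image of $U$ in $\Lambda^I$ has finite index.

Suppose not. Then infinitely many characters $\chi$ supported on $I$ vanish on $U$. For each of them $f_\chi=\wp(g)$ with $g\in\cO(D^*)$. The function $g$ is meromorphic at $0$, because $|g|\leq\max(1,|f_\chi|)$. So the class of $f_\chi$ vanishes, that is,
\[
\sum_{i\in I}\kappa(\lambda_i)\big(u_{\chi_i}(0)\big)=0 .
\]
This system has infinitely many solutions in $J^I$. Theorem~\ref{thm:MM} gives a non-zero element of $\cR\cap\cE^I$, contrary to the choice of $I$.
\end{proof}

\section{Arithmeticity}\label{sec:arith}

\subsection{Subgroups with many unipotent elements}
In this subsection, $\Delta$ is any subgroup of $\SL(L)$ that is Zariski dense in $\SL(V)$, and $r\geq3$. We use the following theorem \cite{Tits,BMS}; see also \cite{Rag}. For any non-zero ideal of $A$, the elementary matrices with off-diagonal entry in this ideal generate a subgroup of finite index in $\SL_r(A)$.

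We call a subgroup of a finite-dimensional $K$-vector space \emph{ample} if it is commensurable with a finitely generated $A$-submodule that spans the space. This property passes to images under surjective linear maps, and to intersections with subspaces.

\begin{Definition}
Let $N\subset\End(V)$ be a subspace with $xy=0$ for all $x,y\in N$. We say that $N$ is \emph{full} if $\{x\in N\mid1+x\in\Delta\}$ is ample in $N$.
\end{Definition}

Subspaces and $\Delta$-conjugates of full spaces are full. We write $v\otimes f$ for the endomorphism $w\mapsto f(w)v$. New unipotent elements will come from the identity
\begin{equation}\label{eq:comm}
(1+x)(1+y)(1-x)(1-y)=1+xy\qquad\text{if }x^2=y^2=yx=0 .
\end{equation}
The first lemma is a variant of the generation results of \cite{Ven}. Some care is needed, because a subgroup of finite index in $A$ need not contain a non-zero ideal.

\begin{Lemma}\label{lem:plane}
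Suppose that $v\otimes S$ is full, for a vector $v\neq0$ and a plane $S$ of linear forms vanishing at $v$. Then $\Delta$ has finite index in $\SL(L)$. The same holds if $S\otimes f$ is full, for a form $f\neq0$ and a plane $S\subset\ker f$.
\end{Lemma}

\begin{proof}
The second statement follows from the first by duality. The forms $f\in v^\perp$ for which $Kv\otimes f$ is full make up a subspace $S'$. Suppose that $S'\neq v^\perp$. Then $S'$ annihilates a vector $v'$ independent of $v$.

By Zariski density, we can choose $\delta\in\Delta$ such that some $f\in S$ has $f(\delta v)\neq0$, and such that no non-zero form in $S\circ\delta^{-1}$ kills both $v$ and $v'$. Let $f'\in S\circ\delta^{-1}$ be non-zero with $f'(v)=0$. Apply \eqref{eq:comm} to multiples of $x=v\otimes f$ and $y=\delta v\otimes f'$. As $xy=f(\delta v)\,v\otimes f'$, we get $f'\in S'$. But $f'(v')\neq0$, a contradiction.

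So $v\otimes v^\perp$ is full, and so are its $\Delta$-conjugates. Choose a basis of $V$ in the orbit $\Delta v$. In this basis, $\Delta$ contains all elementary matrices with entry in some subgroup $W\subset A$ of finite index. Since $r\geq3$, their commutators give all elementary matrices with entry in the group $W'$ generated by products of two elements of $W$.

It suffices to show that $W'$ contains a non-zero ideal. The group $W'$ has finite index in $A$, so it is the intersection of the kernels of finitely many characters $\chi:A\to\bF_p$. For each of them, the map $a\mapsto\chi(a\,\cdot)$ sends $W$ into the finite group $\Hom(A/W,\bF_p)$. Its kernel is therefore an ideal of finite index, and it is contained in $\ker\chi$. The intersection of these ideals lies in $W'$.
\end{proof}

When $\cR\neq0$, the local monodromy group may contain no transvection. The next lemma produces transvections from elements of higher rank.

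\begin{Lemma}\label{lem:lower}
Let $K'/K$ be a field extension of degree $k$. Let $\Pi\subset V$ be a subspace of dimension $j$ that carries a structure of $K'$-vector space. Let $\rho\geq2$, let $f_1,\dots,f_\rho$ be independent forms vanishing on $\Pi$, and let $\alpha_1,\dots,\alpha_\rho\in K'$ be independent over $K$. Suppose that
\[
N=\Big\{n_\pi=\sum_i\alpha_i\pi\otimes f_i\ \Big|\ \pi\in\Pi\Big\}
\]
is full. If $j\geq k\rho$, or if $\rho=2$ and $j\geq3$, then $\Delta$ has finite index in $\SL(L)$.
\end{Lemma}

\begin{proof}
Write $n_\pi=\iota_\pi f$, where $f=(f_i):V\to K^\rho$ and $\iota_\pi(x)=\sum x_i\alpha_i\pi$. For $\delta\in\SL(V)$, consider the linear map
\[
M_\delta:\Pi\longrightarrow\End(K^\rho),\qquad \pi\longmapsto f\delta\iota_\pi .
\]
Its rank is the dimension of the span of the forms $g_l\circ\alpha_i$ on $\Pi$, where $g_l=f_l\circ\delta|_\Pi$. Since $\rho<r$, any independent forms $g_1,\dots,g_\rho$ on $\Pi$ arise from some $\delta$.

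If $j\geq k\rho$, we can take the $g_l$ independent over $K'$, and the rank is $\rho^2$. If $\rho=2$ and $j\geq3$, we can take $g_2\circ\alpha_1$ outside the span of $g_1\circ\alpha_1$ and $g_1\circ\alpha_2$, and the rank is at least $3$. In both cases, $M_\delta$ has rank greater than $\rho(\rho-1)$ on a non-empty Zariski open set. Fix $\delta\in\Delta$ such that $\delta$ and $\delta^{-1}$ both lie in this set.

The endomorphisms that kill a given hyperplane of $K^\rho$ form a space of dimension $\rho$. The images of $M_\delta$ and $M_{\delta^{-1}}$ both meet every such space non-trivially. So we can choose $\pi$ with $M_{\delta^{-1}}(\pi)$ of rank one, and then $\pi'$ with $M_\delta(\pi')$ of rank one and
\[
M_\delta(\pi')\,M_{\delta^{-1}}(\pi)=0 .
\]
Put $n=n_\pi$ and $n'=\delta n_{\pi'}\delta^{-1}$. After scaling $\pi$ and $\pi'$, both $1+n$ and $1+n'$ lie in $\Delta$. So does $1+x$, where $x=(1+n')n(1-n')$.

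We have $fn=0$ and $fn'n=M_\delta(\pi')M_{\delta^{-1}}(\pi)f=0$. Hence $yx=0$ for all $y\in N$, and \eqref{eq:comm} shows that $xN$ is full. Write $M_\delta(\pi')=w\otimes\ell$, with $w\in K^\rho$ and $\ell$ a linear form on $K^\rho$. For $\pi_1\in\Pi$,
\[
xn_{\pi_1}=-(1+n')nn'n_{\pi_1}=v\otimes\sum_ig(\alpha_i\pi_1)f_i,
\]
where $v=-(1+n')\iota_\pi(w)\neq0$ and $g=\ell f\delta^{-1}|_\Pi$.

The form $g$ is non-zero, since otherwise $M_{\delta^{-1}}$ would have rank at most $\rho(\rho-1)$. As $K'$ is a field, the forms $g\circ\alpha_i$ are then independent. So $xN=v\otimes\langle f_1,\dots,f_\rho\rangle$, and Lemma~\ref{lem:plane} applies.
\end{proof}

\subsection{Proofs of the main theorems}
Let $X$ be Hodge generic, so that $\Delta$ is Zariski dense by \cite[Thm.~1.1]{BP}. Given a cusp, put $K'=\cE\otimes_AK$ and $\Pi=\Lambda\otimes_AK$. Then $K'$ is a field of degree $k$ over $K$, and $\Pi$ is a $K'$-vector space. Lemma~\ref{lem:UinDelta} identifies $V$ with $\Pi\oplus K^m$. By Theorem~\ref{thm:local}, the subspace
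\[
\cR^\perp\otimes K\ \subset\ \Pi^m=\Hom(V/\Pi,\Pi)
\]
is full.

\begin{proof}[Proof of Theorem \ref{B}]
If $\cR=0$, then $\Hom(V/\Pi,\Pi)$ is full. As $j\geq2$ or $m\geq2$, Lemma~\ref{lem:plane} applies.

Suppose that $\cR\neq0$. Since $\cR\cap A^m=0$, we have $k\geq2$, hence $j\geq2$. For the same reason, $\cR\otimes K$ is a proper $K'$-subspace of $K'^m$. Choose a non-zero $(\alpha_i)\in K'^m$ with
\begin{equation}\label{eq:alpha}
\sum_ic_i\alpha_i=0\qquad\text{for all }(c_i)\in\cR .
\end{equation}
Then $N=\{(\alpha_i\pi)_i\mid\pi\in\Pi\}$ is full. Let $\rho$ be the dimension of the $K$-span of the $\alpha_i$, so that $\rho\leq\min(k,m)$.

If $\rho=1$, then $N=\Pi\otimes f$ for some form $f$, and Lemma~\ref{lem:plane} applies. If $\rho\geq2$, a change of basis of $V/\Pi$ brings $N$ to the shape considered in Lemma~\ref{lem:lower}. That lemma applies because $j\geq k\rho$.
\end{proof}

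To deduce Theorem~\ref{A}, we need a cusp whose reduction has few endomorphisms.

\begin{Lemma}\label{lem:boundary}
The variety $X$ has a cusp with $j\geq kd$.
\end{Lemma}

\begin{proof}
Write locally $\varphi_t=t+g_1\tau+\dots+g_n\tau^n$, with $g_n$ invertible. The $g_i$ define a morphism from $X$ to the weighted projective space $\bP(p-1,\dots,p^n-1)$.

For $a\in A$, the relation $\varphi_a\varphi_t=\varphi_t\varphi_a$ expresses the coefficients of $\varphi_a$ as polynomials over $K$ in the $g_i$, because $t^{p^l}\neq t$ for $l\geq1$. In particular $\varphi_t$ determines $\varphi$, and the morphism has finite fibres. The closure $Z$ of its image thus has dimension $d$, and $Z\cap\{g_n=0\}$ is non-empty of dimension $d-1$. As $C$ has infinite transcendence degree over $K$, this intersection has a $C$-point $b$ whose field of definition has transcendence degree at least $d-1$ over $K$.

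Choose a smooth curve $S$, a point $c\in S$, and a morphism $S\setminus\{c\}\to X$ whose composite with $X\to Z$ tends to $b$ at $c$. After a ramified base change and a rescaling, the $g_i$ are regular at $c$ and do not all vanish there. All $\varphi_a$ are then regular at $c$, and $g_n(c)=0$. So $c$ is a cusp, and $\pb_t$ represents $b$.

The module $\pb$ is isogenous to a Drinfeld module of rank $j/k$ over the integral closure of $A$ in $K'$ \cite[Prop.~4.7.19]{Goss}. The moduli space of such modules has dimension $j/k-1$ over $K'$. Hence $\pb$ can be defined over an algebraically closed field of transcendence degree at most $j/k-1$ over $K$. This gives $d-1\leq j/k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take a cusp as in Lemma~\ref{lem:boundary}, and suppose that $\Delta$ has infinite index. By Theorem~\ref{B}, we have $d\leq j/k<\min(k,m)$. So $k\geq d+1$ and $m\geq d+1$, and
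\[
r=j+m\geq d(d+1)+(d+1)=(d+1)^2 .
\]
This proves the theorem when $(d+1)^2>r$.

Now let $r=5$. Since $k\geq2$, $m\geq2$ and $k$ divides $j$, the triple $(j,k,m)$ is $(3,3,2)$ or $(2,2,3)$. We return to the proof of Theorem~\ref{B}, where the cases $\cR=0$ and $\rho=1$ were treated with no condition on $j$.

In the first case $\rho\leq2$ and $j=3$, so Lemma~\ref{lem:lower} covers the remaining possibility $\rho=2$.

In the second case, $\cR\otimes K$ meets $K^3$ trivially inside $K'^3$. Its dimension over $K$ is thus at most $3$, and its dimension over $K'$ is at most $1$. On $K^3$, the conditions \eqref{eq:alpha} therefore amount to at most two $K$-linear equations. They have a non-zero solution, and for this solution $\rho=1$.

In both cases $\Delta$ has finite index, contrary to our assumption.
\end{proof}

\end{document}
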